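\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}[1]{\mathrm{Vol}(#1)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bp}[1]{\Big(#1\Big)}

\title[Brunn-Minkowski inequalities without monotonicity]
{Discrete Brunn-Minkowski type inequalities without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a very short proof of the discrete Brunn-Minkowski type inequality of
Halikias, Klartag and Slomka, by showing that the best constant in it is at most
its own square root. The argument uses neither their monotonicity assumption nor
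their exclusion assumption, and it is valid in every abelian group.
\end{abstract}

\maketitle

\section{Introduction}

The four functions theorem of Ahlswede and Daykin \cite{AD} and the discrete
Brunn-Minkowski inequality of Klartag and Lehec \cite[Theorem 1.4]{KL} have a
common form. One is given an abelian group $G$, an operation $T:G\times G\to G$
and functions $f,g,h,k:G\to[0,\infty)$ with
\begin{equation}\label{eq:hyp}
f(x)g(y)\le h\big(T(x,y)\big)\,k\big(x+y-T(x,y)\big)\qquad\forall x,y\in G,
\end{equation}
and one concludes that
\begin{equation}\label{eq:concl}
\Bp{\sum_{x\in G}f(x)}\Bp{\sum_{x\in G}g(x)}\le
\Bp{\sum_{x\in G}h(x)}\Bp{\sum_{x\in G}k(x)}.
\end{equation}
Throughout, a sum of non-negative terms is the supremum of its finite subsums,
and $0\cdot\infty=0$. In the four functions theorem, $T$ is the coordinatewise
minimum on $\ZZ^n$. In the Klartag-Lehec inequality, which was first obtained by
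a stochastic argument, $G=\ZZ$ and $T(x,y)=\lfloor (x+y)/2\rfloor$. Gozlan,
Roberto, Samson and Tetali \cite{GRST} noticed the analogy and gave transport
proofs of both results.

\medskip
Halikias, Klartag and Slomka \cite{HKS} then found a theorem containing the two.
It concerns operations with the following properties:
\begin{enumerate}
\item[(P1)] \emph{Translation equivariance}: $T(x+w,y+w)=T(x,y)+w$ for all
$x,y,w\in G$.
\item[(P2)] \emph{Monotonicity in the sense of Knothe}: $G$ is a product
$G_1\times\dots\times G_m$ of totally ordered abelian groups, in such a way that
the $i$-th coordinate of $T(x,y)$ is a function of $x_1,\dots,x_i,y_1,\dots,y_i$
alone, non-decreasing in $x_i$ and in $y_i$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.3]{HKS}}]\label{thm:HKS}
If $G=\ZZ^n$ and $T$ has properties \textup{(P1)} and \textup{(P2)}, then
\eqref{eq:hyp} implies \eqref{eq:concl}.
\end{thm}

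A more general version, \cite[Theorem 1.5]{HKS}, allows any finitely generated
abelian group. It keeps (P1) and weakens (P2) to a combinatorial exclusion
property. The proof in \cite{HKS} consists of an induction over finite subsets
of a single factor $G_i$, with two cases at each step, followed by an induction
on the number of factors and a verification that monotonicity implies exclusion.
Slomka \cite{Slomka} later approached Theorem \ref{thm:HKS} through the Knothe
coupling and an entropy inequality.

\medskip
The point of this note is that the proof becomes much simpler once (P2) is
dropped altogether.

\begin{thm}\label{thm:main}
Let $G$ be any abelian group and let $T:G\times G\to G$ have property
\textup{(P1)}. Then all functions $f,g,h,k:G\to[0,\infty)$ that satisfy
\eqref{eq:hyp} also satisfy \eqref{eq:concl}.
\end{thm}

Both Theorem \ref{thm:HKS} and \cite[Theorem 1.5]{HKS} are special cases. To
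gauge the difference, observe that (P1) says precisely that
$T(x,y)=y+\varphi(x-y)$ for some map $\varphi:G\to G$. On $\ZZ$, property (P2)
requires every increment $\varphi(d+1)-\varphi(d)$ to be $0$ or $1$, while in
Theorem \ref{thm:main} the map $\varphi$ is arbitrary.

\medskip
The proof involves no ordering, coupling, induction or case analysis. Assumption
\eqref{eq:hyp} is inherited by products of the form $f(x)g(z-x)$. Because of
this, if \eqref{eq:concl} holds up to a factor $C$, then it holds up to the
factor $\sqrt C$.

These products have been used before. They appear in \cite[Section 2]{HKS},
together with an inequality that is, after a change of variables, our Lemma
\ref{lem:product}. Earlier, Christofides \cite[Section 2]{Chr} made the same
computation on the discrete cube. He applied the four functions theorem to the
products and took a square root, in order to deduce a refinement of that
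theorem. Inserting such products into an inequality with an unknown best
constant is a device of Ball from the theory of Brascamp-Lieb inequalities, see
Barthe \cite{Barthe} and Bennett, Carbery, Christ and Tao \cite{BCCT}. What we
add is the observation that this step improves the constant without enlarging
the supports, and therefore proves \eqref{eq:concl} by itself.

\medskip
Section \ref{sec:proof} contains the whole proof, which relies on no outside
result. In Section \ref{sec:related} we record two consequences.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $G$ and $T$, and call a quadruple $(f,g,h,k)$ of functions from $G$ to
$[0,\infty)$ \emph{admissible} if it satisfies \eqref{eq:hyp}. For $z\in G$ put
\begin{align*}
f_z(x)&=f(x)g(z-x), & h_z(x)&=h(x)k(z-x),\\
g_z(x)&=g(x)f(z-x), & k_z(x)&=k(x)h(z-x).
\end{align*}
Writing $\norm f=\sum_{x\in G}f(x)$, we have, by changing variables,
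\begin{equation}\label{eq:sums}
\norm{f_z}=\norm{g_z},\quad \norm{h_z}=\norm{k_z},\quad
\sum_{z\in G}\norm{f_z}=\norm f\norm g,\quad
\sum_{z\in G}\norm{h_z}=\norm h\norm k.
\end{equation}

\begin{lem}\label{lem:product}
If $(f,g,h,k)$ is admissible, then so is $(f_z,g_z,h_z,k_z)$ for every $z\in G$.
\end{lem}

\begin{proof}
Given $x,y\in G$, set $u=T(x,y)$ and $v=x+y-u$. Translation by $z-x-y=z-u-v$
takes the pair $(x,y)$ to $(z-y,z-x)$ and the pair $(u,v)$ to $(z-v,z-u)$. Hence
\eqref{eq:hyp} and (P1) give
\[
f(x)g(y)\le h(u)k(v)\qquad\text{and}\qquad f(z-y)g(z-x)\le h(z-v)k(z-u).
\]
The product of these two inequalities reads $f_z(x)g_z(y)\le h_z(u)k_z(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer $N\ge1$, and let $\mathcal A_N$ be the family of admissible
quadruples in which each function is non-zero at no more than $N$ points. Let
$C\ge0$ be the least constant such that
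\begin{equation}\label{eq:best}
\norm f\norm g\le C\,\norm h\norm k\qquad\forall (f,g,h,k)\in\mathcal A_N.
\end{equation}
This constant exists and is at most $N^2$, since
$\norm f\norm g=\sum_{x,y}f(x)g(y)$ has at most $N^2$ non-zero terms, each
bounded by $\norm h\norm k$ in view of \eqref{eq:hyp}.

Let $(f,g,h,k)\in\mathcal A_N$ and $z\in G$. The supports of $f_z,g_z,h_z,k_z$
lie in those of $f,g,h,k$, respectively, so $(f_z,g_z,h_z,k_z)\in\mathcal A_N$
by Lemma \ref{lem:product}. For this quadruple, \eqref{eq:best} and
\eqref{eq:sums} yield $\norm{f_z}^2\le C\norm{h_z}^2$. Taking square roots and
summing over $z$, we get
\[
\norm f\norm g=\sum_{z\in G}\norm{f_z}\le\sqrt C\,\sum_{z\in G}\norm{h_z}
=\sqrt C\,\norm h\norm k.
\]
The minimality of $C$ forces $C\le\sqrt C$, that is, $C\le1$. As $N$ was
arbitrary, \eqref{eq:concl} holds for all finitely supported admissible
quadruples.

Finally, take any admissible quadruple and a finite set $A\subseteq G$. Replace
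$f$ and $g$ by zero outside $A$, and replace $h$ and $k$ by zero outside the
finite set of points $T(x,y)$ and $x+y-T(x,y)$ with $x,y\in A$. The resulting
quadruple is still admissible, whence
\[
\Bp{\sum_{x\in A}f(x)}\Bp{\sum_{x\in A}g(x)}\le\norm h\norm k.
\]
Taking the supremum over $A$ gives \eqref{eq:concl}.
\end{proof}

\section{Related inequalities}\label{sec:related}

\subsection{A pointwise inequality for convolutions}
Inequality \eqref{eq:concl} is the sum of a family of inequalities, one for each
point of $G$. As usual, $(f*g)(z)=\sum_{x\in G}f(x)g(z-x)$.

\begin{cor}\label{cor:conv}
If \textup{(P1)} and \eqref{eq:hyp} hold, then $(f*g)(z)\le(h*k)(z)$ for every
$z\in G$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:product}, Theorem \ref{thm:main} applies to
$(f_z,g_z,h_z,k_z)$. By \eqref{eq:sums}, its conclusion is
$(f*g)(z)^2\le(h*k)(z)^2$.
\end{proof}

For functions supported in $\{0,1\}^n$, with $T$ the coordinatewise minimum and
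$z=(1,\dots,1)$, this is the refinement of the four functions theorem due to
Reuter \cite{Reuter} and to Lov\'asz and Saks \cite{LS}, and the deduction is
that of \cite{Chr}. See \cite{CCPS} for its history and for recent applications.
For the operations called exclusive in \cite{HKS}, the corollary is implicit in
the proof of \cite[Proposition 2.2]{HKS}.

\subsection{A continuous Brunn-Minkowski type inequality}
Property (P1) survives rounding to a lattice. Hence Theorem \ref{thm:main} has a
counterpart for Lebesgue measure, with no regularity assumption on $T$.

\begin{cor}
Let $T:\RR^n\times\RR^n\to\RR^n$ have property \textup{(P1)}. Let
$A,B,K,L\subseteq\RR^n$ be compact sets such that $T(x,y)\in K$ and
$x+y-T(x,y)\in L$ whenever $x\in A$ and $y\in B$. Then
\[
\vol A\,\vol B\le\vol K\,\vol L.
\]
\end{cor}

\begin{proof}
Fix $\eps>0$ and let $Q=[-\eps,\eps]^n$. For $E\subseteq\RR^n$ and $a\in\RR^n$
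write $E_a=\{x\in\ZZ^n\,;\,a+\eps x\in E\}$. The average of $\eps^n\,\#A_a$ over
$a\in[0,\eps)^n$ equals $\vol A$, so we may choose $a$ with
$\eps^n\,\#A_a\ge\vol A$, and likewise $b$ with $\eps^n\,\#B_b\ge\vol B$. The
operation
\[
T'(x,y)=\Big\lfloor\frac{T(a+\eps x,b+\eps y)-a}{\eps}\Big\rfloor,
\]
with integer parts taken coordinatewise, has property (P1) on $\ZZ^n$. If
$x\in A_a$ and $y\in B_b$, then $T'(x,y)\in(K+Q)_a$ and
$x+y-T'(x,y)\in(L+Q)_b$. Theorem \ref{thm:main}, applied to the indicator
functions of these four subsets of $\ZZ^n$, gives
\[
\vol A\,\vol B\le\eps^{2n}\,\#(K+Q)_a\cdot\#(L+Q)_b\le\vol{K+2Q}\,\vol{L+2Q}.
\]
The second inequality holds because the cubes $a+\eps u+[0,\eps)^n$ with
$u\in(K+Q)_a$ are disjoint subsets of $K+2Q$, and similarly for $L$. Since $K$
and $L$ are compact, the right-hand side tends to $\vol K\,\vol L$ as
$\eps\to0$.
\end{proof}

The choice $T(x,y)=(x+y)/2$ and $K=L=(A+B)/2$ gives the multiplicative
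Brunn-Minkowski inequality for compact sets.

\begin{rem}
The one remaining assumption on $T$ cannot be omitted from Theorem
\ref{thm:main}. On $\ZZ$, take $T\equiv0$ and let $f,g,h,k$ be the indicator
functions of $\{0,1\}$, $\{0,1\}$, $\{0\}$ and $\{0,1,2\}$, respectively. Then
\eqref{eq:hyp} holds, whereas \eqref{eq:concl} would say that $4\le3$.
\end{rem}

\end{document}
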